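\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\DoF}{\mathsf{DoF}}

\begin{document}

\title{Cache-Aided Interference Channels\\ Without Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Caches at the transmitters of a wireless network create opportunities to
    cancel and to align interference. Maddah-Ali and Niesen quantified this
    effect for the three-user Gaussian interference channel with constant gains.
    They showed that $9/5$, $18/7$, and $3$ degrees of freedom are achievable
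    when each cache holds one third, two thirds, and all of the library. The
    first two values rest on a deep theorem about Diophantine approximation on
    manifolds.

    We give a short, self-contained proof of their full tradeoff that needs no
    such theorem. The transmitters superpose many copies of one fixed
    constellation with random weights, and the error analysis reduces to a union
    bound and the area of a disk. At cache size two thirds, we further replace
    asymptotic alignment by exact alignment in seven dimensions. The proof
    applies to every channel matrix with algebraically independent entries, and
    hence to almost every channel matrix.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A base station can store popular files before anyone asks for them. What it
stores determines how it can later cooperate with its neighbors. A piece of a
file held by two transmitters can be nulled at an unintended receiver, and a file
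spread over several transmitters offers additional ways to align interference.
Maddah-Ali and Niesen~\cite{mn} introduced a model for these effects and proved
an achievable tradeoff between cache size and degrees of freedom for three users.

The channel in this model does not vary in time, so signals have to be separated
arithmetically. Each receiver sees an integer combination of rationally
independent numbers. Without noise, it can simply read off the integers. The
hard part is the noise. In the usual approach the integers grow with the transmit
power, and one has to control how close two such combinations can be. For this,
\cite{mn} invokes a theorem of Kleinbock~\cite{kleinbock}.

This paper proves the theorem of~\cite{mn} from first principles. We keep the
content placement and change the delivery in two ways.

\begin{itemize}
    \item \emph{Random Superposition:} We hold the constellation fixed as the
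        power grows, and instead add up more and more copies of it with random
        weights. All we need to know about the minimum distance of the
        constellation is then that it is positive. This removes the Diophantine
        theorem from the whole proof, including the X-channel result that
        \cite{mn} quotes at cache size $1/3$.

    \item \emph{Exact Alignment:} At cache size $2/3$, a zero-forced stream
        disturbs only one receiver. We scale the stream to arrive there with
        coefficient one. All interference at a receiver then adds up to a single
        integer. The $6L^6+(L+1)^6$ receive directions used in~\cite{mn}, with
        $L\to\infty$, shrink to seven, and the $18$ generic scaling factors used
        there are no longer needed.
\end{itemize}

\subsection{Related Work}

The model, the tradeoff, the placements, the memory-sharing argument, and the
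zero-forcing directions (up to scale) are all from~\cite{mn}, which also relates
these directions to the adjugate of the channel matrix. Xu, Tao, and
Liu~\cite{xu} recover the same tradeoff within a more general result, and Girgis
et al.~\cite{girgis} give further schemes and bounds. Both papers assume gains
drawn afresh in every time slot, so they do not cover the constant channels
considered here.

Our beams at cache size $1/3$ are the standard monomial ones for the X-channel,
due to Cadambe and Jafar~\cite{cj} and adapted to constant channels by Motahari
et al.~\cite{motahari}; see~\cite{compound} for complex gains. Scaling each stream
to fit the one receiver it disturbs is a familiar device for X-channels with two
receivers~\cite{cj}. Kakar et al.~\cite{kakar} combine exact alignment with zero
forcing in a different caching network.

Constellations built from many layers with geometrically decreasing weights
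appear in~\cite{cjs,wsv}. The closest precedent for our Lemma~\ref{thm:lift} is
due to Stotz and B\"olcskei~\cite[Proposition~1]{sb}. They use such layers to turn
arbitrary finite input alphabets into degrees of freedom for real interference
channels, and they deduce explicit conditions on the gains similar to ours. Their
proof trades Diophantine approximation for another deep result, Hochman's theorem
on self-similar measures~\cite{hochman}. Our observation is that, with an
\emph{independent} weight for each layer, neither result is needed. The estimate
that takes their place is the elementary one underlying Marstrand's projection
theorem~\cite{marstrand,kaufman} and linear analog compression~\cite{wv}. Random
weights on a fixed number of streams are also used in~\cite{wang}, but there
together with a Diophantine theorem.

\subsection{Organization}

Section~\ref{sec:problem} recalls the model. Section~\ref{sec:main} states the
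theorem and derives it from three noiseless constructions and one lemma.
Section~\ref{sec:proofs} proves that lemma, and Section~\ref{sec:discussion}
concludes. Two routine facts are verified in the appendices.

\section{Problem Formulation}
\label{sec:problem}

We use the three-user model of~\cite{mn}. Write $[N]\defeq\{1,\dots,N\}$ and take
logarithms to base two. At time $t$, receiver $j\in[3]$ observes
\begin{equation*}
    Y_j[t] = \sum_{k=1}^3 h_{jk}X_k[t] + Z_j[t],
\end{equation*}
where $H=(h_{jk})\in\C^{3\times 3}$ is constant and the $Z_j[t]$ are independent
standard complex Gaussians.

The library consists of $N$ independent, uniformly distributed files
$W_1,\dots,W_N$ of $F$ bits each. In the \emph{placement phase}, every transmitter
stores at most $\mu NF$ bits computed from the library. In the \emph{delivery
phase}, the matrix $H$ and a demand vector $d\in[N]^3$ are revealed to all nodes.
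Each transmitter sends $T$ symbols of average power at most $P$, computed from its
cache, $d$, and $H$. Receiver $j$ then estimates $W_{d_j}$. The placement may
depend on neither $d$ nor $H$.

A scheme has sum rate $3F/T$, and its error probability is the largest one over
all demand vectors and receivers. Let $C(\mu,P)$ be the supremum of the sum rates
attainable with error probability tending to zero as $F\to\infty$, and set
\begin{equation*}
    \DoF(\mu) \defeq \liminf_{P\to\infty}\frac{C(\mu,P)}{\log P},
    \qquad 1/3\leq\mu\leq 1.
\end{equation*}
We let $F$ run through multiples of three. Such a convention is implicit
in~\cite{mn}, since for $\mu=1/3$ and $N=1$ the caches could not otherwise hold
the file.

\begin{remark}[\emph{Memory Sharing}]
    Two schemes can be run on complementary parts of the files. This gives the
    following fact from~\cite{mn}, whose proof we include in
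    Appendix~\ref{sec:appendix_convex}.
\end{remark}

\begin{lemma}
    \label{thm:convex}
    The function $\mu\mapsto 1/\DoF(\mu)$ is convex.
\end{lemma}

\begin{remark}[\emph{Generic Channels}]
    Call a matrix \emph{generic} if its entries are algebraically independent
    over $\Q$, that is, if no nonzero polynomial with rational coefficients
    vanishes at them. The entries are then nonzero, and distinct monomials in them
    are linearly independent over $\Q$. Clearing denominators shows that this
    remains true when negative exponents are allowed. The next lemma is checked in
    Appendix~\ref{sec:appendix_generic}.
\end{remark}

\begin{lemma}
    \label{thm:generic}
    Almost every $H\in\C^{3\times 3}$ is generic. A generic matrix is invertible,
    and its inverse is generic.
\end{lemma}

\section{Main Results}
\label{sec:main}

We prove the main theorem of~\cite{mn}, with an explicit set of admissible
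channels.

\begin{theorem}
    \label{thm:main}
    Let the number of files $N$ be arbitrary. For every generic $H$, and hence for
    almost every $H\in\C^{3\times 3}$,
    \begin{equation*}
        1/\DoF(\mu) \leq
        \begin{cases}
            13/18-\mu/2, & \text{if $1/3\leq\mu\leq 2/3$},\\
            1/2-\mu/6,   & \text{if $2/3\leq\mu\leq 1$}.
        \end{cases}
    \end{equation*}
\end{theorem}

The right-hand side interpolates linearly between the values $5/9$, $7/18$, and
$1/3$ at $\mu=1/3$, $2/3$, and $1$. By Lemma~\ref{thm:convex}, it suffices to
treat these three points. At each of them we exhibit an object of the following
kind.

\begin{definition}
    \label{def:pattern}
    Consider $3m$ \emph{streams}, $m$ for each receiver, and a \emph{beam}
    $v_\nu\in\C^3$ for each stream $\nu$. Call $(Hv_\nu)_j$ the
    \emph{coefficient} of $\nu$ at receiver $j$. The beams form an
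    \emph{$(m,r)$-pattern} if, at every receiver,
    \begin{enumerate}
        \item[(i)] the nonzero coefficients take at most $r$ distinct values, and
            these values are linearly independent over $\Q$;
        \item[(ii)] each of the receiver's own streams has a nonzero coefficient
            that it shares with no other stream.
    \end{enumerate}
    A placement \emph{supports} the pattern if, for every demand vector, each
    $W_{d_j}$ can be cut into $m$ pieces of at most $\lceil F/m\rceil$ bits, one
    for each stream $\nu$ of receiver $j$, so that transmitter $k$ holds the piece
    for $\nu$ whenever $(v_\nu)_k\neq 0$.
\end{definition}

The definition involves neither noise nor power. Both are handled by the next
lemma, proved in Section~\ref{sec:proofs}.

\begin{lemma}
    \label{thm:lift}
    If a placement with normalized cache size $\mu$ supports an $(m,r)$-pattern,
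    then $\DoF(\mu)\geq 3m/r$.
\end{lemma}

For the rest of this section, $H$ is generic, $G=(g_{kj})\defeq H^{-1}$, and
$e_1,e_2,e_3$ is the standard basis of $\C^3$.

\subsection{Corner Point at $\mu=1$}

Every transmitter stores the whole library, so every pattern is supported. Give
receiver $j$ one stream, with beam $Ge_j$. Its coefficient is one at receiver $j$
and zero elsewhere. This is a $(1,1)$-pattern, and so $\DoF(1)\geq 3$.

\subsection{Corner Point at $\mu=1/3$}

Cut every file into three equal subfiles, and store subfile $k$ at transmitter
$k$. Fix an integer $L\geq 1$. Let $\mc{M}_j(L)$ be the set of the $L^6$ monomials
in the six entries of $H$ outside row $j$ in which every exponent lies in
$\{1,\dots,L\}$. Receiver $j$ gets the $3L^6$ streams $(j,k,u)$ with $k\in[3]$ and
$u\in\mc{M}_j(L)$, with beams
\begin{equation*}
    v_{j,k,u} \defeq u\,e_k.
\end{equation*}
Subfile $k$ of $W_{d_j}$ is divided evenly among the $L^6$ streams $(j,k,u)$. Only
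transmitter $k$ sends these streams, so the placement supports the beams.

At receiver $j$, a stream $(i,k,u)$ has coefficient $h_{jk}u$. If $i=j$, this
monomial contains exactly one entry of row $j$, which identifies $k$ and then $u$.
If $i\neq j$, it belongs to $\mc{M}_i(L+1)$ and so contains all three entries of
row $j$. This proves (ii), and it shows that at most $3L^6+2(L+1)^6$ distinct
monomials occur. They are linearly independent because $H$ is generic, which
proves (i). Hence
\begin{equation*}
    \DoF(1/3) \geq \frac{9L^6}{3L^6+2(L+1)^6}
\end{equation*}
for every $L$, and therefore $\DoF(1/3)\geq 9/5$.

\subsection{Corner Point at $\mu=2/3$}

Again cut every file into three equal subfiles, but now store subfile $k$ at the
two transmitters \emph{other} than $k$. Receiver $j$ gets the six streams
$(j,k,i)$ with $k\in[3]$ and $i\in[3]\setminus\{j\}$. Stream $(j,k,i)$ carries one
half of subfile $k$ of $W_{d_j}$ on the beam
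\begin{equation}
    \label{eq:beam}
    v_{j,k,i} \defeq G\Bigl(e_i-\frac{g_{ki}}{g_{kj}}\,e_j\Bigr).
\end{equation}
Entry $k$ of this vector is $g_{ki}-(g_{ki}/g_{kj})g_{kj}=0$. The one transmitter
that lacks the subfile is thus not used, and the placement supports the beams.

Since $HG$ is the identity, stream $(j,k,i)$ has coefficient $-g_{ki}/g_{kj}$ at
its own receiver $j$, coefficient one at receiver $i$, and coefficient zero at the
third receiver. The nonzero coefficients at receiver $j$ are therefore
\begin{equation*}
    \underbrace{-g_{ki}/g_{kj}\quad (k\in[3],\ i\neq j)}_{\text{six desired streams}}
    \qquad\text{and}\qquad
    \underbrace{1}_{\text{all interference}}.
\end{equation*}
Up to sign, these are seven distinct monomials in the entries of $G$, which is
generic by Lemma~\ref{thm:generic}. So the beams form a $(6,7)$-pattern, and
$\DoF(2/3)\geq 18/7$.

\section{Proof of Achievability}
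\label{sec:proofs}

It remains to prove Lemma~\ref{thm:lift}.

\subsection{Preliminaries}

Many symbols from a finite set can be recovered from a single noisy linear
combination, provided that its weights are random.

\begin{lemma}
    \label{thm:disk}
    Let $\mc{Y}\subset\C$ be a finite set whose points are at least $\delta>0$
    apart, and let $a>0$. Let $\lambda_1,\dots,\lambda_n$ be independent and
    uniform on the unit disk of $\C$, and let $Z$ be independent of them with
    $\E|Z|^2=1$. Fix $y\in\mc{Y}^n$ and set
    \begin{equation*}
        Y \defeq a\sum_{\ell=1}^n\lambda_\ell y_\ell + Z.
    \end{equation*}
    If $\hat{y}\in\mc{Y}^n$ is chosen to minimize
    $|Y-a\sum_\ell\lambda_\ell\hat{y}_\ell|$, then $\hat{y}\neq y$ with
    probability at most $|\mc{Y}|^n/(a\delta)^2$.
\end{lemma}

\begin{IEEEproof}
    Fix $y'\in\mc{Y}^n$ with $y'\neq y$, and an index $i$ with $y'_i\neq y_i$. The
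    event $\hat{y}=y'$ implies
    \begin{equation*}
        \biggl|\,a\sum_{\ell=1}^n\lambda_\ell(y_\ell-y'_\ell)+Z\biggr| \leq |Z|.
    \end{equation*}
    Given $Z$ and all weights other than $\lambda_i$, this confines $\lambda_i$ to
    a disk of radius at most $|Z|/(a\delta)$. Comparing areas, the conditional
    probability is at most $|Z|^2/(a\delta)^2$. Now average over $Z$ and sum over
    $y'$.
\end{IEEEproof}

\subsection{Achievable Scheme}

Fix an $(m,r)$-pattern and a placement supporting it. Fix also an integer
$Q\geq 2$ and $\varepsilon\in(0,1/2)$.

\emph{One layer.} For a vector $s=(s_\nu)\in\{0,\dots,Q-1\}^{3m}$ with one digit
per stream, define the inputs and noiseless outputs
\begin{equation*}
    x_k(s) \defeq \sum_\nu (v_\nu)_k\,s_\nu,
    \qquad
    y_j(s) \defeq \sum_{k=1}^3 h_{jk}x_k(s) = \sum_\nu (Hv_\nu)_j\,s_\nu.
\end{equation*}
Collect equal coefficients in the last sum. By (i), $y_j(s)$ is a combination of
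at most $r$ fixed, rationally independent numbers, with integer multipliers in
$\{0,\dots,3mQ-1\}$. Its set $\mc{Y}_j$ of possible values therefore has size at
most
\begin{equation*}
    B \defeq (3mQ)^r.
\end{equation*}
By independence, the value $y_j(s)$ determines the multipliers. By (ii), the
digits of the streams of receiver $j$ are among them.

As there are finitely many $s$, we can choose $b,\delta>0$ such that
$|x_k(s)|\leq b$ for all $k$ and $s$, and such that the points of each $\mc{Y}_j$
are at least $\delta$ apart. None of $B$, $b$, $\delta$ depends on $P$.

\emph{Parameters.} Set
\begin{equation*}
    n \defeq \biggl\lfloor\frac{(1-\varepsilon)\log P}{\log B}\biggr\rfloor,
    \qquad
    a \defeq \frac{\sqrt{P}}{nb},
    \qquad
    \rho \defeq (1-2\varepsilon)\,n\log Q-1.
\end{equation*}
Since $B^n\leq P^{1-\varepsilon}$ and $n=O(\log P)$,
\begin{equation}
    \label{eq:p}
    p \defeq \frac{B^n}{(a\delta)^2}
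    \leq \Bigl(\frac{nb}{\delta}\Bigr)^2P^{-\varepsilon} \to 0
    \qquad\text{as $P\to\infty$}.
\end{equation}
Fix any $P$ large enough that $\rho>0$ and $p<\varepsilon$.

\emph{Encoding.} Let $T$ be the least integer with $\rho T\geq\lceil F/m\rceil$.
Consider words of length $T$ over the alphabet $\{0,\dots,Q-1\}^n$. A Hamming ball
of radius $2\varepsilon T$ contains at most $2^TQ^{2\varepsilon nT}$ of the
$Q^{nT}$ words. Choosing words greedily, as in~\cite{gilbert}, thus yields at
least $2^{\rho T}$ codewords, any two of which differ in more than
$2\varepsilon T$ positions. Encode the piece of each stream with this code. Let
$s_{\nu,\ell}[t]$ be digit $\ell$ of letter $t$ of the codeword of stream $\nu$,
and write $s_\ell[t]\defeq(s_{\nu,\ell}[t])_\nu$.

Draw weights $\lambda_\ell[t]$, for $\ell\in[n]$ and $t\in[T]$, independently and
uniformly from the unit disk. They are common to all nodes and will be fixed
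below. Transmitter $k$ sends
\begin{equation*}
    X_k[t] \defeq a\sum_{\ell=1}^n\lambda_\ell[t]\,x_k(s_\ell[t]).
\end{equation*}
This signal involves only streams with $(v_\nu)_k\neq 0$, so the transmitter can
compute it from its cache. The power constraint holds because
$|X_k[t]|\leq anb=\sqrt{P}$.

\emph{Decoding.} All transmitters use the same weights, so receiver $j$ observes
\begin{equation*}
    Y_j[t] = a\sum_{\ell=1}^n\lambda_\ell[t]\,y_j(s_\ell[t]) + Z_j[t].
\end{equation*}
Fix the contents of the files and the demands, which need not be distinct. At each
time $t$, the receiver applies Lemma~\ref{thm:disk} with $\mc{Y}=\mc{Y}_j$. Except
with probability at most $p$, it finds all $n$ values $y_j(s_\ell[t])$, and with
them letter $t$ of each of its $m$ codewords.

The weights and the noise are independent across time, and hence so are these
failures. Their number has mean at most $pT$ and variance at most $T$. By
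Chebyshev's inequality, it exceeds $\varepsilon T$ with probability at most
$1/((\varepsilon-p)^2T)$. If it does not, the nearest codeword is the correct one
for all $m$ streams, and the receiver obtains $W_{d_j}$.

Average this bound over the files, and sum it over the $3N^3$ pairs $(d,j)$. It
follows that some fixed choice of weights gives a deterministic scheme with error
probability at most
\begin{equation*}
    \frac{3N^3}{(\varepsilon-p)^2\,T}.
\end{equation*}
With $P$ fixed, this tends to zero as $F\to\infty$.

\emph{Rate.} As $F\to\infty$, the sum rate $3F/T$ tends to $3m\rho$. Thus
$C(\mu,P)\geq 3m\rho$ for all large $P$, and
\begin{equation*}
    \DoF(\mu)
    \geq \lim_{P\to\infty}\frac{3m\rho}{\log P}
    = (1-2\varepsilon)(1-\varepsilon)\,\frac{3m\log Q}{r\log(3mQ)}.
\end{equation*}
Letting $\varepsilon\to 0$ and $Q\to\infty$ gives $\DoF(\mu)\geq 3m/r$. This
proves Lemma~\ref{thm:lift}, and with it Theorem~\ref{thm:main}. \hfill\IEEEQED

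\section{Conclusions and Discussion}
\label{sec:discussion}

We have derived the tradeoff of~\cite{mn} from three explicit families of beams
and one union bound. The simplification comes from the order of limits. In real
interference alignment, $Q$ grows with $P$, so one must know how quickly the
minimum distance $\delta$ decays with $Q$. That is a Diophantine question. Here
$P$ tends to infinity first, and $\delta$ enters only as a constant
in~\eqref{eq:p}. This constant may be extremely small, so the result, like the
original one, says little about moderate powers.

Nothing in Section~\ref{sec:proofs} is specific to three users. For $K\geq 2$
users, the beams~\eqref{eq:beam} form a pattern with $m=K(K-1)$ and $r=m+1$ at
$\mu=(K-1)/K$. This gives $Km/(m+1)$ degrees of freedom for generic constant
channels, the value found in~\cite{xu} for time-varying ones. For cache sizes
strictly between $1/K$ and $(K-1)/K$, the same argument turns any pattern into a
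scheme, but we do not know the best patterns.

\appendices

\section{Proof of Lemma~\ref{thm:convex}}
\label{sec:appendix_convex}

Let $\mu=(1-\alpha)\mu_1+\alpha\mu_2$ with $\mu_1<\mu_2$ and $0<\alpha<1$. Cut
each file into parts of $F_2\defeq 3\lfloor\alpha F/3\rfloor$ and
$F_1\defeq F-F_2$ bits. This split depends on neither $d$ nor $H$. Handle part $i$
by a scheme with normalized cache size $\mu_i$ and sum rate at least $R_i$, and
run the two deliveries one after the other. Each cache holds at most
$N(\mu_1F_1+\mu_2F_2)\leq\mu NF$ bits. The error probability is at most the sum of
the two, and the delivery takes at most $3F_1/R_1+3F_2/R_2$ channel uses. Letting
$F\to\infty$ and $R_i\uparrow C(\mu_i,P)$ gives
\begin{equation*}
    \frac{1}{C(\mu,P)}
    \leq \frac{1-\alpha}{C(\mu_1,P)}+\frac{\alpha}{C(\mu_2,P)}.
\end{equation*}
Multiply by $\log P$ and take the upper limit as $P\to\infty$. \hfill\IEEEQED

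\section{Generic Matrices and Sets of Measure Zero}
\label{sec:appendix_generic}

We prove Lemma~\ref{thm:generic}. There are countably many nonzero polynomials in
nine variables with rational coefficients, and each vanishes only on a set of
measure zero. Hence almost every $H$ is generic. The determinant is one of these
polynomials, so a generic $H$ is invertible. By Cramer's rule, the entries of $H$
and those of $H^{-1}$ generate the same field over $\Q$. This field has
transcendence degree nine, so the nine entries of $H^{-1}$ are algebraically
independent. \hfill\IEEEQED

\end{document}
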